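\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\muu}{\hat{\mu}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mom}{\mathsf{m}}
\DeclareMathOperator{\KK}{K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
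\DeclareMathOperator{\Nm}{Nm}

\title[Motivic DT-invariants for sums of one loop potentials]{Motivic DT-invariants for symmetric quivers with sums of one loop potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davison and Meinhardt computed the motivic Donaldson--Thomas invariants of the one loop quiver with an arbitrary potential. We extend their result to every symmetric quiver, for potentials which are sums of arbitrary one variable polynomials in loops tied together by a moment map equation. Up to equality of exponential sums over finite fields, each invariant is a finite combination of vanishing cycles of explicit commutative polynomials, with coefficients given by Kac polynomials. This equivalence cannot be dropped. The main tool is an identity in the Grothendieck ring itself: the map sending a representation to its eigenvalues has no vanishing cycles at infinity.
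\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS1},\cite{KS2} attach motivic Donaldson--Thomas invariants to a symmetric quiver with potential over an algebraically closed field $k$ of characteristic zero. For the one loop quiver and any $W\in k[z]$, they were computed by Davison and Meinhardt \cite[Theorem 1.1]{DM}. The invariant in dimension one is the motivic vanishing cycle $\phi_W$, to which a zero of $W'$ of order $e-1$ contributes $\LL^{-1/2}(1-[\mu_e])$. All other invariants vanish.

For larger quivers, the Hodge realization of the invariants is given by vanishing cycles of intersection complexes of singular moduli spaces \cite{MR},\cite{DM3},\cite{DM4}. Formulas for all dimension vectors are known in far fewer cases. Hausel, Letellier and Rodriguez-Villegas \cite{HLV2} express the invariants of the zero potential through Kac polynomials. Dimensional reduction handles potentials which are linear in a set of arrows \cite{BBS},\cite{Moz}, and certain quasi-homogeneous deformations of them \cite{DM2},\cite{DP}. Using \cite{Dav}, van Garderen \cite{vG} treats a family of flops of length two, partly in the Hodge realization.

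We couple any number of one loop quivers, each with an arbitrary potential. The simplest example is the $m$ loop quiver with
\begin{equation}\label{star}
W=W_1(x_1)+\ldots+W_m(x_m)+W_{m+1}(-x_1-\ldots-x_m),\qquad W_j\in k[z].
\end{equation}
No homogeneity is assumed, and the Jacobi algebra may be infinite dimensional.

In general, let $Q$ be a finite quiver with vertex set $I$, and let $v:J\to I$ be a surjection from a finite set. For $d\in\mathbb{N}^I$ put $d_j=d_{v(j)}$ and $G_d=\prod_{i\in I}\Gl(d_i)$. Let $R_d$ be the space of $d$-dimensional representations $(a,a^*)_{a\in Q_1}$ of the double of $Q$, together with endomorphisms $x_j$ of the space at $v(j)$, such that
\begin{equation}\label{moment}
\sum_{a\in Q_1}[a,a^*]+\sum_{j\in J}x_j=0 .
\end{equation}
At each vertex this equation can be solved for one $x_j$. Thus $R_d$ is the space of all representations of the double of $Q$ with $|v^{-1}(i)|-1$ loops added at $i$. Every symmetric quiver arises in this way. Our potential is
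\[ W=\sum_{j\in J}W_j(x_j),\qquad W_j\in k[z]. \]
Let $\chi:R_d\to B_d=\prod_j\Sym^{d_j}\AA^1$ record the eigenvalues of the $x_j$. Then $\tr W=w\circ\chi$, where $w$ adds up the values of each $W_j$ at the eigenvalues of $x_j$. We define the invariants $\Omega_d$ as $\muu$-equivariant motives over $B_d$ by
\begin{equation}\label{defDT}
\Phi:=\sum_{d}\frac{\chi_*\phi_{\tr W}}{\LL^{-\dim G_d/2}[G_d]}=\Sym\Bigl(\frac{1}{\LL^{1/2}-\LL^{-1/2}}\sum_{d\neq0}\Omega_d\Bigr).
\end{equation}
Their integrals over $B_d$ are the usual invariants. For the one loop quiver, their values at points are the refined invariants of \cite{DM}.

Let $A_\nu(q)$ be the number of isomorphism classes of absolutely indecomposable objects over $\FF_q$ of the following kind: a $d$-dimensional representation of $Q$ with, for each $j$, a flag in the space at $v(j)$ whose successive quotients have dimensions $\nu_{j,1},\nu_{j,2},\ldots$. This is a Kac polynomial \cite{Kac} of the quiver obtained from $Q$ by attaching a leg for each $j$. Take variables $s_j=(s_{j,1},s_{j,2},\ldots)$. The generating function of the $A_\nu$ is symmetric in each $s_j$, and we expand it in elementary symmetric functions:
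\[ \mathcal{A}_d(q)=\sum_\nu A_\nu(q)s^\nu=\sum_\lambda c_\lambda(q)\prod_{j\in J}e_{\lambda_j}(s_j),\qquad c_\lambda\in\mathbb{Z}[q]. \]
Here $\lambda$ runs through the tuples of partitions $\lambda_j$ of $d_j$. Let
\[ H_\lambda\subset\prod_{j,r}\Sym^{\lambda_{j,r}}\AA^1 \]
be the hyperplane on which the sum of all the points is zero. It is an affine space of dimension $N(d)-1$, where $N(d)=\sum_jd_j$. Adding divisors gives a finite map $\pi_\lambda:H_\lambda\to B_d$. Finally, write $\alpha\sim\beta$ if two motives have the same exponential sums over finite fields (Definition \ref{equiv}). Kontsevich and Soibelman impose a relation of this kind in \cite[\S4.5]{KS1}.

\begin{Theorem}\label{main}
For all $Q$, $J$ and $W_j\in k[z]$, and for every $d\neq0$,
\[ \Omega_d\;\sim\;\sum_\lambda c_\lambda(\LL)\,\pi_{\lambda*}\phi_{w\circ\pi_\lambda}. \]
For the one loop quiver the two sides are equal. For the two loop quiver they need not be equal.
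\end{Theorem}

The one loop case is the theorem of \cite{DM}. Up to $\sim$, the formulas of \cite{HLV2} and \cite{Moz} come from $W_j=0$ and $W_j=\pm z^2$ (Example \ref{known}).

The sum can be very short. Consider (\ref{star}) with two loops, and suppose that $W_j'$ vanishes at $0$ to finite order $m_j\ge2$. Let $\Gamma$ be the star shaped graph with three legs of $m_j-1$ vertices attached to a centre. Let $\Psi_\lambda$ be the value of $\phi_{w\circ\pi_\lambda}$ at the origin. Denote by $\lambda(n)$ the triple of partitions $(m_j,\ldots,m_j,b_j)$ of $n$ with $0\le b_j<m_j$.

\begin{Corollary}\label{twoloop}
The value $\Omega_n|_0$ at the origin of $B_n$ is as follows.
\begin{enumerate}
\item Let $\sum1/m_j>1$, and let $\ell$ be the central coefficient of the highest root of $\Gamma$. Then $\Omega_n|_0\sim\Psi_{\lambda(n)}$ for $n\le\ell$, and $\Omega_n|_0\sim0$ for $n>\ell$.
\item Let $\sum1/m_j=1$ and $\ell=\max m_j$. Then $\Omega_n|_0\sim\Psi_{\lambda(n)}$ if $\ell\nmid n$, and
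\[ \Omega_n|_0\sim(\LL-3)\Psi_{\lambda(n)}+\sum_{j=1}^3\Psi_{\lambda(n,j)}\qquad\text{if }\ell\mid n. \]
Here $\lambda(n,j)$ is obtained from $\lambda(n)$ by splitting one part of the $j$-th partition into $m_j-1$ and $1$.
\end{enumerate}
\end{Corollary}

Case (1) should be compared with Karmazyn's presentations for flops of length $2,3,4$ and $6$ \cite{Kar}. The numerical invariants of flops are determined in \cite{BW}.

The main difficulty is that $\tr W$ is not homogeneous, so its vanishing cycle is not computed by two of its fibers. Our substitute is the following result. Here $\psi_f$ is the nearby cycle operator, defined on all motives over the domain of $f$.

\begin{Theorem}\label{infinity}
For every regular function $f$ on $B_d$ we have an equality of motives
\[ \chi_*\psi_{f\circ\chi}(1_{R_d})=\psi_f\bigl([R_d\xrightarrow{\chi}B_d]\bigr). \]
\end{Theorem}

The map $\chi$ is weighted homogeneous but in general not proper. Homogeneity alone does not suffice: the analogous statement fails for $(x,y)\mapsto(x,x^2y)$ when $f$ is the sum of the coordinates. We use that $\chi$ comes from a moment map.

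Section 2 fixes the rings of motives and the relation $\sim$. Section 3 collects the properties of vanishing cycles that we need, and section 4 proves Theorem \ref{infinity}. In section 5 we count the points in the fibers of $\chi$, following the Fourier method of \cite{HLV1},\cite{HLV2}. Section 6 proves Theorem \ref{main} and its corollary.

\section{Motives and $\lambda$-rings}

We follow \cite[sections 2--4]{DM}. For a variety $S$, let $\KK(S)$ and $\KK^{\muu}(S)$ be the groups $\KK(\Var/S)$ and $\KK^{\muu}(\Var/S)$ with $\LL$ and all $\LL^n-1$ inverted. These are the Grothendieck groups of stacks with affine stabilizers. We write $1_S=[S\to S]$. We also use these groups over extension fields $\kappa$ of $k$. By spreading out and noetherian induction, a motive over $S$ vanishes if its value at every scheme-theoretic point does.

The group $\KK^{\muu}(S)$ is spanned by the classes
\[ \langle Z,f\rangle=[f^{-1}(0)]-[f^{-1}(1)], \]
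where $Z$ is a $\GG_m$-variety with an invariant map to $S$, and $f:Z\to\AA^1$ is homogeneous of positive weight. It is the quotient of the equivariant Grothendieck group over $S\times\AA^1$ by the classes pulled back from $S$. Products are formed by adding the functions, and $\LL^{1/2}=\langle\AA^1,z^2\rangle$.

The scheme $B=\coprod_dB_d$ is a commutative monoid whose addition is finite. We put $\KK(B)=\prod_d\KK(B_d)$, and similarly for $\KK^{\muu}(B)$. Both are $\lambda$-rings in the sense of \cite{DM}, with $\sigma^n$ induced by the stack quotient $Z\mapsto Z^n/S_n$. Thus $\sigma_t=\sum\sigma^nt^n$ turns sums into products, and $\sigma^n(\LL\alpha)=\LL^n\sigma^n(\alpha)$. In particular, if $\alpha=(\LL^r-1)\beta$, then
\begin{equation}\label{rec}
(\LL^{rn}-1)\sigma^n(\beta)=\sum_{m=1}^n\sigma^m(\alpha)\sigma^{n-m}(\beta).
\end{equation}
For $\alpha$ without degree zero term, $\Sym(\alpha)=\sum_n\sigma^n(\alpha)$.

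\begin{Definition}\label{equiv}
Let $\alpha=\sum_ic_i(\LL)\langle Z_i,f_i\rangle\in\KK^{\muu}(S)$, and choose models of all data over a finitely generated subring $k_0\subset k$. For a homomorphism $k_0\to\FF_q$, a nontrivial additive character $\theta$ of $\FF_q$ and $s\in S(\FF_q)$, put
\[ \#\alpha(s)=\sum_ic_i(q)\sum_{z\in Z_{i,s}(\FF_q)}\theta(f_i(z)). \]
We write $\alpha\sim0$ if all these numbers vanish after enlarging $k_0$, and $\alpha\sim\beta$ if $\alpha-\beta\sim0$. Over $B$ the relation is understood degree by degree.
\end{Definition}

The defining relations of $\KK^{\muu}(S)$ preserve these sums, so $\sim$ is well defined. It is compatible with products, pull-backs and push-forwards. On $\KK(S)$ the sums count points in fibers.

Let $\mathcal{R}_q$ be the completed monoid algebra over $\mathbb{C}$ of $J$-tuples of monic polynomials over $\FF_q$. The points of $B(\FF_q)$ are such tuples, and we put $\#_q\alpha=\sum_b\#\alpha(b)[b]\in\mathcal{R}_q$. Over $\FF_{q^l}$ we use the character $\theta\circ\Tr$. Taking norms of polynomials gives $\Nm:\mathcal{R}_{q^l}\to\mathcal{R}_q$. Identities in $\mathcal{R}_q$ are to be read up to any fixed degree, with $k_0$ large enough for that degree.

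\begin{Lemma}\label{count}
Let $\alpha,\beta\in\KK^{\muu}(B)$ have no degree zero term.
\begin{enumerate}
\item $\#_q\Sym(\alpha)=\exp\sum_{l\ge1}\frac1l\Nm(\#_{q^l}\alpha)$.
\item $\Sym(\alpha)\sim\Sym(\beta)$ if and only if $\alpha\sim\beta$.
\item Multiplying each degree $d$ part by $(-\LL^{1/2})^{-N(d)}$ commutes with $\Sym$ up to $\sim$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $\alpha=\langle Z,f\rangle$, part (1) is the usual formula for a sum over effective zero cycles on $Z$. Both sides turn sums into products and obey the recursion (\ref{rec}), so (1) holds in general. Part (2) follows by induction on the degree. The Hasse--Davenport relation says that the sum attached to $-\LL^{1/2}$ over $\FF_{q^l}$ is the $l$-th power of that over $\FF_q$. As $\Nm$ multiplies degrees by $l$, (3) follows from (1).
\end{proof}

\section{Vanishing cycles -- group actions}

For a function $f$ on a possibly singular variety $S$ there is an operator $\psi_f:\KK(S)\to\KK^{\muu}(S)$, linear in $\LL$, whose values are supported on $f^{-1}(0)$; see \cite{Bit2} and \cite[section 3]{GLM}. It commutes with proper push-forward, smooth pull-back and extension of the ground field. It is determined by these properties and by its values in the following two cases, where $Y$ is smooth.

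If $f\equiv0$, then $\psi_f(1_Y)=0$. If $f^{-1}(0)$ has simple normal crossings, write locally $f=u\prod_{i\in K}z_i^{m_i}$ with a unit $u$. Then
\begin{equation}\label{snc}
\psi_f(1_Y)=\sum_{\emptyset\ne K'\subset K}(-1)^{|K'|-1}[T_{K'}].
\end{equation}
The variety $T_{K'}$ lies over the stratum where exactly the $z_i$ with $i\in K'$ vanish. It is given by $u\prod_{i\in K}z_i^{m_i}=1$, where these $z_i$ are now read as nonzero normal coordinates and are scaled by $\muu$. A monomial change of coordinates shows that, for a constant $u$ and $e=\gcd(m_i\mid i\in K)$,
\begin{equation}\label{torus}
\Bigl[\bigl\{z\in\GG_m^K\;\big|\; u\textstyle\prod z_i^{m_i}=1\bigr\}\Bigr]=(\LL-1)^{|K|-1}\,[\{uz^e=1\}],
\end{equation}
whichever nonempty subset of the coordinates is scaled by $\muu$.

Over $k$ we put
\[ \varphi_f(\alpha)=\sum_{c\in k}\bigl(\alpha|_{f^{-1}(c)}-\psi_{f-c}(\alpha)\bigr), \]
which is a finite sum. For smooth connected $Y$, the motive $\phi_f=\LL^{-\dim Y/2}\varphi_f(1_Y)$ is the vanishing cycle of \cite{DM}, summed over all critical values. It is supported on the critical locus. It satisfies the Thom--Sebastiani formula $\phi_{f+g}=\phi_f\boxtimes\phi_g$ on products \cite{GLM},\cite[Theorem 5.6]{DM}.

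\begin{Lemma}\label{respects}
If $\alpha\in\KK(S)$ and $\alpha\sim0$, then $\varphi_f(\alpha)\sim0$.
\end{Lemma}
\begin{proof}
It suffices to treat $\psi_f$. After clearing denominators, write $\alpha=\sum\pm[Y_i\xrightarrow{g_i}S]$ with $g_i$ proper and $(Y_i,fg_i)$ in one of the two cases above. Let $n$ be a common multiple of all multiplicities. Spread out so that $n$ is invertible, $\mu_n\subset k_0$, and the normal crossings persist over each $\FF_q$.

The class $\sum\pm[Rg_{i*}\QQ_\ell]$ has zero trace function over every finite extension of $\FF_q$. It therefore vanishes in the Grothendieck group of $\ell$-adic sheaves \cite[1.1.2]{Lau}, and so do its $\ell$-adic nearby cycles.

Given $\zeta\in\mu_n$, let $\tau$ be a lift of Frobenius to the Galois group of $\FF_q((t))$ with $\tau(t^{1/n})=\zeta^{-1}t^{1/n}$. At a rational point $y\in Y_i$ lying on $r$ components, the $a$-th nearby cycle sheaf has stalk
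\[ \QQ_\ell[C]\otimes\textstyle\bigwedge^a\bigl(\QQ_\ell(-1)^{r-1}\bigr), \]
where $C$ is the set of $e$-th roots of $t/u(y)$ \cite[Exp.\ I, 3.3]{SGA}. The alternating trace of $\tau^{-1}$ is $(1-q)^{r-1}|C^\tau|$. By (\ref{snc}) and (\ref{torus}), this is the virtual number of solutions of $\mathrm{Frob}(z)=\zeta z$ in the fiber of $\psi_{fg_i}(1_{Y_i})$ over $y$.

Proper base change and the trace formula now show that all these twisted counts vanish on the fibers of $\psi_f(\alpha)$. A $\mu_n$-variety $T$ has class $-\langle T\times_{\mu_n}\GG_m,z^n\rangle$. So the exponential sums are fixed linear combinations of the twisted counts, and they vanish too.
\end{proof}

Let $S$ be a $\GG_m$-variety over $\kappa$ with an equivariant locally closed embedding into a projective space. Let $S^0$ be the fixed locus, $S^+$ the disjoint union of the attracting sets of its connected components, and $\rho:S^+\to S^0$ the limit map. We need a relative form of the integral identity of Kontsevich and Soibelman; compare \cite{KS2},\cite{Le},\cite{NP},\cite{Bu}.

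\begin{Proposition}\label{integral}
If $f$ is invariant and $\alpha=[Z\to S]$ for an equivariant map, then
\[ \rho_*\bigl(\psi_f(\alpha)|_{S^+}\bigr)=\psi_{f|_{S^0}}\bigl(\rho_*(\alpha|_{S^+})\bigr). \]
\end{Proposition}
\begin{proof}
Under a proper equivariant map, a point has a limit if and only if its image has one. Hence both sides commute with proper equivariant push-forward. By equivariant compactification, resolution and induction on $\dim Z$, we may assume that $Z=S$ is smooth and that $f^{-1}(0)$ has simple normal crossings, the case $f\equiv0$ being trivial. By Bia{\l}ynicki-Birula, $\rho$ is then an affine bundle over each component.

We compare values at a point $y\in S^0$ with $f(y)=0$, which we make rational by extending $\kappa$. An invariant neighborhood of $y$ contains $\rho^{-1}(y)$. On such a neighborhood choose homogeneous \'etale coordinates centred at $y$ with $f=u\prod_{i\in K}z_i^{m_i}$. The homogeneous unit $u$ is invariant, as it does not vanish at $y$. So it is constant on $\rho^{-1}(y)$. The coordinates of positive weight identify $\rho^{-1}(y)$ with an affine space, and the others vanish on it.

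Let $K^+\subset K$ index the coordinates of positive weight, and let $a$ be the number of such coordinates outside $K$. The terms of (\ref{snc}) which meet $\rho^{-1}(y)$ are those with $K\setminus K^+\subset K'$. Each contributes $(-1)^{|K'|-1}\LL^a$ times the class (\ref{torus}).

If $K^+=\emptyset$, all $z_i$ with $i\in K$ have weight zero, since $f$ is invariant. The single term is then $\LL^a\psi_{f|_{S^0}}(1_{S^0})|_y$, as required. If $K^+\ne\emptyset$, some $z_i$ with $i\in K$ has negative weight. The sum then runs over all $K'$ between $K\setminus K^+$ and $K$, and it cancels. The right hand side is zero as well, because $f$ vanishes on $S^0$ near $y$.
\end{proof}

The next statement is a motivic counterpart of the approximation by proper maps in \cite{DM4}.

\begin{Proposition}\label{quotient}
Let a product $G$ of general linear groups act on an affine $k$-variety $X$, with quotient $\pi:X\to M$. For every function $f$ on $M$,
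\[ \pi_*\psi_{f\circ\pi}(1_X)=\psi_f(\pi_*1_X). \]
\end{Proposition}
\begin{proof}
Embed $X$ as a closed invariant subvariety of a representation $V$. The graph of $\pi$ embeds $X$ into $S=\PP(V\oplus k)\times M$ as a closed subvariety of $V\times M$. Put $\gamma=\psi_f([X\to S])$. The push-forward of $\gamma$ to $M$ is $\psi_f(\pi_*1_X)$, and that of $\gamma|_{V\times M}$ is $\pi_*\psi_{f\circ\pi}(1_X)$.

A homogeneous invariant $h$ of degree $r>0$ satisfies $h(y)=y_0^rh(m)$ at each point $([y:y_0],m)$ in the closure of the graph. So the rest of $\gamma$ is supported on $\PP(\mathcal{N})\times M$, where $\mathcal{N}\subset V$ is the null cone.

By \cite{Hes},\cite{Kir}, $\PP(\mathcal{N})$ is a finite disjoint union of locally closed sets $GY\cong G\times_PY$ of the following form. There are a cocharacter of $G$ with parabolic subgroup $P$, a weight space $V_l$ with $l>0$, and an open subset of $\PP(V_l)$ whose attracting set in $\PP(V)$ is $Y$. Since $l>0$, this is also its attracting set in $\PP(V\oplus k)$. The graph does not meet $Y\times M$. By Proposition \ref{integral}, $\gamma|_{Y\times M}$ therefore has zero push-forward to $M$.

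The action and the projection $G\times S\to S$ are smooth, so they pull $\gamma$ back to the same motive. Moreover, $G\times Y\to GY$ is a Zariski locally trivial $P$-bundle, and $[P]$ is invertible. Hence $\gamma|_{GY\times M}$ also has zero push-forward.
\end{proof}

We combine this with the arc space argument of \cite[Theorem 5.4 and Lemma 5.5]{DM}, which is recalled in the second half of the next proof.

\begin{Proposition}\label{lambda}
The map $\varphi_w:\KK(B)\to\KK^{\muu}(B)$ commutes with $\Sym$.
\end{Proposition}
\begin{proof}
The function $w$ is additive. Applying Thom--Sebastiani to smooth varieties proper over $B$, we see that $\varphi_w$ is a ring homomorphism. By (\ref{rec}) it is enough to prove $\varphi_w\sigma^n(\alpha)=\sigma^n\varphi_w(\alpha)$ for $\alpha=[X\to B_d]$, with $X$ smooth, connected and projective over $B_d$. Let $f$ be the pull-back of $w$ to $X$. We omit push-forwards to $B$ from the notation.

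Let $Y=X^n\times_{S_n}\Gl(n)$, with the function $F=\sum f(x_i)$. Then $\sigma^n(\alpha)=[Y]/[\Gl(n)]$. Locally on the target, $Y\to\Sym^nX$ is an affine quotient by $\Gl(n)$, and $\Sym^nX\to B_{nd}$ is proper. Proposition \ref{quotient} gives
\[ \varphi_w\sigma^n(\alpha)=\varphi_F(1_Y)/[\Gl(n)]. \]
The critical locus of $F$ lies over the sets $\prod_c\Sym^{n_c}f^{-1}(c)$, where $c$ runs through the critical values of $f$. Along such a set, $\prod_cX^{n_c}/S_{n_c}$ is an \'etale neighborhood in $X^n/S_n$. By Thom--Sebastiani we may therefore restrict to one critical value, say $0$. So we restrict all motives to $X_0=f^{-1}(0)$ and to $\Sym^nX_0$, respectively.

Put $a_0(X)=\varphi_f(1_X)|_{X_0}$. For $p\ge1$ put $a_p(X)=\LL^{-p\dim X}\langle\mathcal{L}_p(X)|_{X_0},f_p\rangle$, where $\mathcal{L}_p$ denotes $p$-jets and $f_p$ is the $p$-th coefficient of $f$ along a jet. Define $a_p(Y)$ likewise. Since $\mathcal{L}_p(Y)=(\mathcal{L}_p(X)^n\times_{S_n}\Gl(n))\times\gl(n)^p$, we have
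\begin{equation}\label{jets}
a_p(Y)=[\Gl(n)]\,\sigma^n(a_p(X))\qquad(p\ge1).
\end{equation}
We need the case $p=0$.

By \cite[Theorem 5.2]{DM}, a consequence of the formulas of Denef and Loeser, $\sum_{p\ge1}a_pT^p$ is a linear combination of products of series $\LL^{-b}T^m/(1-\LL^{-b}T^m)$. Its value at $T=\infty$ is $-a_0$. Differences of distinct powers of $\LL$ are invertible. So for sufficiently divisible $e$, partial fractions give
\[ a_{ep}=\sum_ic_iP_i(p)\LL^{-b_ip}\qquad\text{for all }p\ge0, \]
with integer valued polynomials $P_i$. This holds for both $X$ and $Y$. The sequence $\sigma^n(a_{ep}(X))$ has the same shape, by binomial expansion of $\prod_i\sigma_{\LL^{-b_ip}t}(c_i)^{P_i(p)}$. A sequence of this shape obeys a linear recursion with invertible extreme coefficients. If it vanishes for $p\ge1$, it therefore vanishes for $p=0$. Thus (\ref{jets}) extends to $p=0$.
\end{proof}

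\section{Vanishing cycles -- moment maps}

Fix $d$. Since $v$ is surjective, $G_d$ embeds diagonally into $G=\prod_{j\in J}\Gl(d_j)$. Put
\[ X=G\times_{G_d}R_d,\qquad M=X/\!\!/G=R_d/\!\!/G_d, \]
and let $p:M\to B_d$ be induced by $\chi$.

By (\ref{moment}), $X$ is the Hamiltonian reduction of $T^*G\times\{(a,a^*)\}$ by the free action of $G_d$. So it is a smooth affine variety with a $G$-invariant symplectic form $\omega$. Its moment map $\mom:X\to\g=\mathrm{Lie}\,G$ is $(g_jx_jg_j^{-1})_j$, and $p$ records the eigenvalues of $\mom$.

Let $\GG_m$ act with weight one on $a,a^*$ and with weight two on the $x_j$ and their eigenvalues. This action commutes with $G$ and $p$, and it contracts $M$ to a point. Its generating vector field $E$ satisfies $L_E\omega=2\omega$ and $d\mom(E)=2\mom$.

We show that there is a similar contracting action at every point of $p^{-1}(0)$. This is a variant of the symplectic slice theorems of Knop \cite{Knop} and Losev \cite{Los}. We give a direct proof, because we need points over arbitrary fields, and these may not lift to $X$.

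\begin{Lemma}\label{cone}
Let $\kappa\supset k$ be a field and $m\in M(\kappa)$ with $p(m)=0$. There are affine $\GG_m$-varieties and equivariant maps $X'\to M'\to B_d$ over $\kappa$ such that:
\begin{enumerate}
\item $\GG_m$ contracts $M'$ to a rational point $m'$;
\item $(M_\kappa,m)$ and $(M',m')$ have a common pointed \'etale neighborhood over $B_d$, with residue field $\kappa$, over which $X_\kappa$ and $X'$ become isomorphic.
\end{enumerate}
\end{Lemma}
\begin{proof}
\emph{Step 1: a vector field over $\bar\kappa$.} Choose $x$ in the closed orbit over $m$. Its stabilizer $G_x$ is reductive, and $e=\mom(x)$ is a nilpotent element of the reductive algebra $\mathfrak{l}=\g^{G_x}$. Put $T=T_xX$ and $\bar T=T/\g x$. Let $\mathcal{I}$ be the ideal of $Gx$. As $G$ is reductive, every $G_x$-invariant form of degree $i$ on $\bar T$ is the leading term of a $G$-invariant function in $\mathcal{I}^i$. The Hamiltonian vector field $\xi_F$ of an invariant function $F$ is $G$-invariant and preserves both $\omega$ and $\mom$.

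Choose $h\in[e,\mathfrak{l}]$ with $[h,e]=2e$. By the Jacobson--Morozov theory, such elements exist, and each of them acts on the centralizer $\g_e$ with nonnegative integer eigenvalues. (If $e=0$, then $h=0$.) Let $h_X$ be the vector field of $h$. The vector $(E-h_X)(x)$ is fixed by $G_x$ and lies in $\ker d\mom_x=(\g x)^\perp$. Under $\omega$ it corresponds to an invariant linear form on $\bar T$. Hence there is an invariant $F$ such that
\begin{equation}\label{zero}
\eta=E+\xi_F-h_X\quad\text{vanishes at }x.
\end{equation}
The linearization $D\in\End(T)$ of $\eta$ commutes with $G_x$ and satisfies
\[ \omega(Dy,y')+\omega(y,Dy')=2\omega(y,y'),\qquad D(bx)=-[h,b]x\quad(b\in\g). \]
Put $K=\g x\cap(\g x)^\perp=\g_ex$. The eigenvalues of $D$ on $K$ are integers $\le0$. So its eigenvalues on $T/K^\perp\cong K^*$ are integers $\ge2$.

The remaining part of $\bar T$ is the symplectic space $V=K^\perp/\g x\cong(\g x)^\perp/K$. On it, $D-1$ lies in $\mathfrak{sp}(V)^{G_x}$ and so is the Hamiltonian vector field of an invariant quadratic form. Extend this form invariantly to $\bar T$, lift it to an invariant function in $\mathcal{I}^2$, and subtract that from $F$. This preserves (\ref{zero}) and achieves
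\begin{equation}\label{one}
D|_V=1.
\end{equation}
All eigenvalues of $D$ on $\bar T$ are now positive integers.

\emph{Step 2: descent.} The conditions on $h$, together with (\ref{zero}) and (\ref{one}), are affine linear in the pair $(F,h)$. So the functions $F$ which admit some $h$ form a nonempty affine subspace of $\mathcal{O}(M_{\bar\kappa})$. It does not depend on the choice of $x$ in the closed orbit, and is therefore stable under $\mathrm{Gal}(\bar\kappa/\kappa)$. By averaging, we may take $F$ to be defined over $\kappa$. Then $\xi=E+\xi_F$ is a $G$-invariant derivation of $\mathcal{O}(X_\kappa)$, tangent to the closed orbit. It acts on the coordinates of $B_d$ as $E$ does.

\emph{Step 3: a grading.} Let $\hat O$ be the completed local ring of $M_\kappa$ at $m$, and put $\hat A=\mathcal{O}(X_\kappa)\otimes_{\mathcal{O}(M_\kappa)}\hat O$. Then $\hat A=\bigoplus_U\hat C_U\otimes U^*$. Here $U$ runs through the irreducible representations of $G$, and $\hat C_U$ is the completion of the finite module of equivariant maps $X_\kappa\to U$.

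Filter $\hat C_U$ by the order of vanishing along the closed orbit. By Luna's slice theorem this filtration is complete, and over $\bar\kappa$ its graded pieces are $(\Sym^i\bar T^*\otimes U)^{G_x}$. For an equivariant map $s$ we have $\xi s=\eta s+h\cdot s$. So an eigenvalue of $\xi$ on the $i$-th piece is a sum of $i$ eigenvalues of $D|_{\bar T}$ and one eigenvalue of $h|_U$. These are integers, and they tend to infinity with $i$. Hence $\hat C_U$ is the product of the generalized eigenspaces of $\xi$, each of finite dimension.

Let $A'\subset\hat A$ and $O'\subset\hat O$ be the direct sums of the generalized eigenspaces. They are graded algebras, and $O'$ is nonnegatively graded with $O'_0=\kappa$. Finitely many homogeneous elements generate $\hat O$ topologically. By comparing homogeneous components, they generate $O'$. In the same way, the isotypic parts of $A'$ are finite $O'$-modules and $A'$ is a finitely generated algebra. It follows that $O'$ has completion $\hat O$ and that $A'\otimes_{O'}\hat O=\hat A$.

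Put $X'=\Spec A'$ and $M'=\Spec O'$. The coordinates of $B_d$ lie in $O'$ and have their usual weights. This proves (1), and it proves (2) over $\hat O$.

\emph{Step 4: approximation.} To a scheme $Y$ over $M_\kappa$ assign the set of pairs consisting of a $B_d$-morphism $Y\to M'$ and a $Y$-isomorphism $X\times_MY\cong X'\times_{M'}Y$. This functor is locally of finite presentation and has a point over $\hat O$. By Artin approximation \cite[Theorem 1.12]{Art}, it has a point over a pointed \'etale neighborhood $Y$ of $m$ which agrees with the given one to first order. The map $Y\to M'$ induces a surjection between two isomorphic complete noetherian local rings. This is an isomorphism, so the map is \'etale near the marked point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinity}]
Let $\pi:X\to M$ be the quotient map and $\alpha=\pi_*1_X$. Then $\alpha=[G][G_d]^{-1}[R_d\to M]$. By Proposition \ref{quotient} for $R_d\to M$, it suffices to prove
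\[ p_*\psi_{f\circ p}(\alpha)=\psi_f(p_*\alpha). \]
Regard $f$ as a function on $S=M\times\AA^1\times B_d$, and put
\[ \beta=\bigl[\{(x,u,b)\in X\times\GG_m\times B_d\mid p\pi(x)=u\cdot b\}\to S\bigr]. \]
This is the class of an equivariant map for the action $z\cdot(m,u,b)=(z\cdot m,zu,b)$. The action preserves $f$ and contracts $S$ to $B_d$. Proposition \ref{integral} gives
\[ \rho_*\psi_f(\beta)=\psi_f(\rho_*\beta)=(\LL-1)\,\psi_f(p_*\alpha). \]
Over $u\ne0$, the substitution $m\mapsto u^{-1}\cdot m$ identifies $\beta$ with the pull-back of $(\mathrm{id},p)_*\alpha$ from $M\times B_d$. Since $(\mathrm{id},p)$ is a closed embedding, this open set contributes $(\LL-1)\,p_*\psi_{f\circ p}(\alpha)$ to the left hand side.

It remains to show that $\psi_f(\beta)$ vanishes at every point $(m,0,b)$. Extend the ground field to the residue field $\kappa$ of this point. If $p(m)\neq0$, then $\beta$ vanishes near the point, and we are done.

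If $p(m)=0$, Lemma \ref{cone} and compatibility with \'etale pull-back allow us to replace $(X,M,m)$ by $(X',M',m')$ in the definition of $S$ and $\beta$. Let $\GG_m$ act as above, using the new actions on $X'$ and $M'$. The fixed locus is now $S^0=\{m'\}\times\{0\}\times B_d$, which contains our point. For the inverse action we have $S^+=S^0$. Hence Proposition \ref{integral} gives
\[ \psi_f(\beta)|_{S^0}=\psi_f(\beta|_{S^0})=0.\qedhere \]
\end{proof}

\section{Kac polynomials}

We now determine $[R_d\to B_d]$ up to $\sim$. Throughout this section, $\FF_q$ has large characteristic compared with the dimensions under consideration.

For a nilpotent matrix $\Lambda$ over $\FF_q$, let $\tilde H_\Lambda(s;q)$ be the generating function of the $\Lambda$-stable flags, a flag of type $\nu$ having weight $s^\nu$. This is the modified Hall--Littlewood function. In terms of Green functions and power sums it is
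\begin{equation}\label{green}
\tilde H_\Lambda=\sum_\tau z_\tau^{-1}Q_\tau(\Lambda)\,p_\tau,
\end{equation}
where $\tau$ runs through cycle types and $z_\tau$ is the order of the centralizer \cite[III.7]{Mac}. For $\Lambda=(\Lambda_i)\in\mathrm{Lie}\,G_d$, let $r(\Lambda)=\prod_{a:i\to i'}|\Hom(\Lambda_i,\Lambda_{i'})|$ be the number of representations of $Q$ commuting with $\Lambda$. Put
\[ \mathcal{H}(q)=\sum_d\frac{1}{|G_d(\FF_q)|}\sum_{\Lambda\text{ nilpotent}}r(\Lambda)\prod_{j\in J}\tilde H_{\Lambda_{v(j)}}(s_j;q). \]
The following is Hua's formula \cite{Hua}, in the form used in \cite{HLV2}. It shows that $\mathcal{A}_d$ is symmetric, and it computes the coefficients $c_\lambda$.

\begin{Lemma}\label{hua}
$\displaystyle\log\mathcal{H}(q)=\sum_{l\ge1}\sum_{d\ne0}\frac{\mathcal{A}_d(q^l)|_{p_i\mapsto p_{il}}}{l(q^l-1)}$.
\end{Lemma}
\begin{proof}
The series $\mathcal{H}$ counts isomorphism classes of representations with flags. Each is weighted by the number of its nilpotent endomorphisms divided by the number of its automorphisms. This ratio depends only on the endomorphism algebra modulo its radical. By Krull--Schmidt, $\mathcal{H}$ is thus a product over indecomposables. An indecomposable of type $\nu$ whose endomorphism algebra has residue field $\FF_{q^e}$ contributes
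\[ \sum_n\frac{q^{e(n^2-n)}s^{n\nu}}{|\Gl(n,\FF_{q^e})|}=\exp\sum_{l\ge1}\frac{s^{l\nu}}{l(q^{el}-1)}. \]
Such indecomposables correspond to Galois orbits of length $e$ of absolutely indecomposable objects of type $\nu/e$. Collecting terms gives the formula.
\end{proof}

Let $\mathbf{f}=(f_l)_{l\ge1}$ be a sequence of Galois invariant functions $f_l:\FF_{q^l}\to\mathcal{R}_q$. Let $x$ be a matrix over $\FF_q$ and $c$ a closed point of $\AA^1$. The semisimple part of $x$ makes the $c$-primary subspace a vector space over the field with $q_c=q^{\deg c}$ elements. Let $x_c$ be the nilpotent part of $x$ on it. Define
\[ h_{\mathbf{f}}(x)=\prod_c\tilde H_{x_c}(s;q_c)\big|_{p_i=f_{i\deg c}(c)},\qquad f'_l(t)=-\sum_{y\in\FF_{q^l}}f_l(y)\,\theta(\Tr ty). \]
The next lemma restates a theorem of Springer, Kazhdan and Letellier. See \cite{Zel} for a related formula for matrix Kloosterman sums.

\begin{Lemma}\label{fourier}
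For every $\Lambda\in\gl(n,\FF_q)$,
\[ \sum_{x\in\gl(n,\FF_q)}h_{\mathbf{f}}(x)\,\theta(\tr\Lambda x)=(-1)^nq^{\binom n2}\,h_{\mathbf{f}'}(\Lambda). \]
\end{Lemma}
\begin{proof}
A rational maximal torus $T$ of type $\tau$ has Lie algebra $\prod_i\FF_{q^{\tau_i}}$, which carries the function $f_T=\prod_if_{\tau_i}$. Let $R_T$ be Deligne--Lusztig induction for Lie algebras. Write $x=x_{ss}+x_{nil}$, and let $C$ be the centralizer of $x_{ss}$. The character formula defining $R_T$ gives
\[ \sum_\tau z_\tau^{-1}R_{T_\tau}(f_{T_\tau})(x)=\sum_{T\subset C}\frac{|T(\FF_q)|}{|C(\FF_q)|}\,Q^C_T(x_{nil})\,f_T(x_{ss}). \]
By (\ref{green}) for each factor of $C$, this equals $h_{\mathbf{f}}(x)$. For the unnormalized Fourier transforms $\mathcal{F}$ one has
\[ \mathcal{F}\circ R_{T_\tau}=(-1)^{n-l(\tau)}q^{\binom n2}R_{T_\tau}\circ\mathcal{F}, \]
where $l(\tau)$ is the number of parts; see \cite[Chapter 6]{Let} and \cite[\S2.5]{HLV1}. Since $(-1)^{l(\tau)}\mathcal{F}f_T=f'_T$, the lemma follows.
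\end{proof}

Put
\[ \delta(d)=\dim R_d-\dim G_d=2\sum_{a:i\to i'}d_id_{i'}+\sum_{j\in J}d_j^2-2\sum_{i\in I}d_i^2 . \]
It has the parity of $N(d)$, so we can define
\[ Z=\sum_d(-1)^{N(d)}\LL^{(N(d)-\delta(d))/2}\,\frac{[R_d\to B_d]}{[G_d]}\in\KK(B). \]

\begin{Proposition}\label{Z}
$\displaystyle Z\sim\Sym\Bigl(\frac{\LL}{\LL-1}\sum_{d\ne0}(-1)^{N(d)}\sum_\lambda c_\lambda(\LL)\,[H_\lambda\to B_d]\Bigr)$.
\end{Proposition}
\begin{proof}
Let $[P]_j\in\mathcal{R}_q$ be the tuple with $P$ in position $j$ and $1$ elsewhere. Define $\mathbf{f}_j$ by $f_{j,l}(y)=[\Nm(z-y)]_j$. For a closed point $c$ with minimal polynomial $P$, the substitution defining $h_{\mathbf{f}_j}$ is $p_i=[P]_j^i$. This is evaluation at a single variable, so only the trivial flag contributes. Hence $h_{\mathbf{f}_j}(x)=[\det(z-x)]_j$.

Impose equation (\ref{moment}) by averaging over $\Lambda\in\mathrm{Lie}\,G_d(\FF_q)$ the value of $\theta$ on the trace pairing of $\Lambda$ with its left hand side. The sum over all $(a,a^*)$ gives $q^{\sum_ad_id_{i'}}r(\Lambda)$. The sums over the $x_j$ are given by Lemma \ref{fourier}. The resulting sign is $(-1)^{N(d)}$, and the resulting exponent of $q$ is
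\[ -\sum_id_i^2+\sum_ad_id_{i'}+\sum_j\binom{d_j}{2}=\frac{\delta(d)-N(d)}{2}. \]
Both cancel the prefactor in $Z$. Therefore
\[ \#_qZ=\sum_d\frac1{|G_d(\FF_q)|}\sum_\Lambda r(\Lambda)\prod_jh_{\mathbf{f}_j'}(\Lambda_{v(j)})=\prod_c\mathcal{H}(q_c)\big|_{p_i(s_j)=f'_{j,i\deg c}(c)}, \]
where the second equality is the primary decomposition of $\Lambda$. By Lemma \ref{hua},
\begin{equation}\label{log}
\log\#_qZ=\sum_{l\ge1}\frac1{l(q^l-1)}\sum_{t\in\FF_{q^l}}\sum_{d\neq0}\mathcal{A}_d(q^l)\big|_{p_i(s_j)=f'_{j,il}(t)}.
\end{equation}
We have $\sum_n(-y)^ne_n=\exp(-\sum_ip_iy^i/i)$. Under the substitution in (\ref{log}), the right hand side becomes a sum over effective divisors on $\AA^1$ over $\FF_{q^l}$. Thus
\[ e_n(s_j)=(-1)^n\sum_P[\Nm P]_j\;\theta\bigl(\Tr(t\,\Sigma P)\bigr), \]
where $P\in\FF_{q^l}[z]$ is monic of degree $n$ and $\Sigma P$ is the sum of its roots. In the product $\prod_je_{\lambda_j}(s_j)$, summation over $t$ forces the sum of all roots to vanish. The result is $(-1)^{N(d)}q^l\Nm\#_{q^l}[H_\lambda\to B_d]$. Comparing (\ref{log}) with Lemma \ref{count}(1) finishes the proof.
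\end{proof}

\section{Symmetric quivers with potential}

Apply Theorem \ref{infinity} to $f=w-c$ for every $c\in k$. Restriction to a fiber of $w$ commutes with $\chi_*$, so $\chi_*\varphi_{\tr W}(1_{R_d})=\varphi_w([R_d\to B_d])$. For the series $\Phi$ in (\ref{defDT}) this gives the equality
\begin{equation}\label{PhiZ}
\Phi_d=(-\LL^{1/2})^{-N(d)}\,\varphi_w(Z_d).
\end{equation}
We first settle the two assertions about equality in Theorem \ref{main}.

\begin{Lemma}\label{oneloop}
For the one loop quiver, $\Omega_1=\phi_W$ and $\Omega_n=0$ for $n>1$. The formula of Theorem \ref{main} holds with equality.
\end{Lemma}
\begin{proof}
Here $Q$ is a vertex, $|J|=2$ and $W(x)=W_1(x)+W_2(-x)$. The degree $n$ part $Z_n=\LL^n[\gl(n)/\Gl(n)]$ is the class of the stack of matrices with a vector. Splitting off the cyclic subspace generated by the vector, as in \cite[Lemma 6.1]{DM}, gives
\[ Z=\Sym([\AA^1\to B_1])\cdot\sum_n\LL^{-n}Z_n. \]
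This recursion has the unique solution $Z=\Sym\bigl(\frac{\LL}{\LL-1}[\AA^1\to B_1]\bigr)$ with constant term one. The factor in (\ref{PhiZ}) is $\LL^{-n}$, and this rescaling commutes with $\Sym$ exactly. Proposition \ref{lambda} now gives the stated invariants. Finally, a vector space with two flags is a sum of one dimensional objects. So $\mathcal{A}_1=e_1(s_1)e_1(s_2)$ and $\mathcal{A}_n=0$ for $n>1$.
\end{proof}

The obstruction in the next lemma is a Brauer class. Meinhardt and Reineke \cite{MR} already expected naive motives to behave badly at non-closed points.

\begin{Lemma}\label{sharp}
For the potential (\ref{star}) with two loops and all $W_j=0$, the two sides in Theorem \ref{main} are different in $\KK^{\muu}(B_2)$.
\end{Lemma}
\begin{proof}
A plane with three flags is indecomposable exactly when the flags give three distinct lines. So $\mathcal{A}_2=\prod_je_2(s_j)$, and the right hand side is $\LL^{-5/2}1_H$ for a hyperplane $H\cong\AA^5$ in $B_2$.

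It is classical that $H=R_2/\!\!/\Gl(2)$, and that the generic fiber of $R_2\to H$ is the $\mathrm{PGl}(2)$-torsor of the generic quaternion division algebra. Dividing by a Borel subgroup shows that this fiber has class $\LL(\LL-1)[C]$, where $C$ is a conic over $\kappa=k(H)$ without points of odd degree. The contribution of $\Omega_1$ to $\Phi_2$ is supported in dimension four. Hence the generic value of $\Omega_2$ on $H$ is $\LL^{-5/2}[C]/(\LL+1)$. Equality would imply $[C]=\LL+1$ in $\KK^{\muu}(\kappa)$, and so in $\KK(\kappa)$ after forgetting the action.

Send a smooth projective $\kappa$-variety to the Poincar\'e polynomial of its cycles with $\FF_2$-coefficients modulo numerical equivalence. This respects the blow-up relations, and a factor $\PP^1$ multiplies it by $1+t$. By Bittner's presentation \cite{Bit1}, it extends to an additive map $\KK(\kappa)\to\QQ(t)$ under which $\LL$ acts as $t$. It sends $[C]$ to $0$ and $\LL+1$ to $t+1$.
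\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\pi_\lambda$ is finite,
\[ \varphi_w([H_\lambda\to B_d])=\LL^{(N(d)-1)/2}\pi_{\lambda*}\phi_{w\circ\pi_\lambda}. \]
Proposition \ref{Z}, Lemma \ref{respects} and Proposition \ref{lambda} therefore give
\[ \varphi_w(Z)\sim\Sym\Bigl(\frac{1}{\LL^{1/2}-\LL^{-1/2}}\sum_{d\ne0}(-\LL^{1/2})^{N(d)}\sum_\lambda c_\lambda(\LL)\,\pi_{\lambda*}\phi_{w\circ\pi_\lambda}\Bigr). \]
By (\ref{PhiZ}) and Lemma \ref{count}(3), $\Phi$ is equivalent to the same expression without the factors $(-\LL^{1/2})^{N(d)}$. The formula for $\Omega_d$ follows from (\ref{defDT}) and Lemma \ref{count}(2). The remaining assertions are Lemmas \ref{oneloop} and \ref{sharp}.
\end{proof}

Many terms of the formula vanish. Take the power sums $p_1,\ldots,p_{\lambda_{j,r}}$ as coordinates on $\Sym^{\lambda_{j,r}}\AA^1$. Only the $p_1$ enter the equation of $H_\lambda$. Suppose that $W_j'$ vanishes at $0$ to order $m_j\ge1$, and that $\lambda_{j,r}>m_j$. Then $w\circ\pi_\lambda$ has a nonzero linear term in the coordinate $p_{m_j+1}$, so its vanishing cycle is zero at the origin.

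To compute $\Omega_d|_0$ we may therefore put $e_n(s_j)=0$ for $n>m_j$. This means that $s_j$ consists of $m_j$ variables, or that the $j$-th leg has $m_j-1$ vertices. If instead $m_j\ge1$ is the degree of $W_j'$, the same reduction holds over all of $B_d$.

\begin{Example}\label{known}
For $W=0$ we get $\int\Omega_d\sim\LL^{(N(d)-1)/2}\sum_\lambda c_\lambda(\LL)$. The sum is the scalar product of $\mathcal{A}_d$ with $\prod_je_{d_j}(s_j)$, as in \cite{HLV2}.

Next, take two elements of $J$ over each vertex, with potentials $z^2$ and $-z^2$. With $y=\sum[a,a^*]$ we have $\tr W=-\tr\bigl((2x+y)y\bigr)$. After a change of variables, this is the cubic potential of the tripled quiver. Only the partitions $(1,\ldots,1)$ contribute, and their coefficient is the Kac polynomial $A_d$ of $Q$. The function $w\circ\pi_\lambda$ is a quadratic form of corank one. Hence $\int\Omega_d\sim\LL^{1/2}A_d(\LL)$, in agreement with \cite{Moz} and, for $\AA^3$, with \cite{BBS}.
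\end{Example}

\begin{proof}[Proof of Corollary \ref{twoloop}]
We compute $\mathcal{A}_n$ with $m_j$ variables $s_j$. By Kac's theorem, the sum runs over the positive roots $\alpha$ of $\Gamma$ with central coefficient $n$, and real roots have Kac polynomial $1$. The differences $\nu_{j,r}-\nu_{j,r'}$ are the pairings of $\alpha$ with the roots $\beta$ supported on the $j$-th leg. In both cases the Tits form is positive semidefinite. So these pairings lie in $\{0,\pm1\}$, unless $\alpha+\beta$ or $\alpha-\beta$ is in its radical.

This exception cannot occur in case (1), nor in case (2) with $\ell\nmid n$. There, the entries of each $\nu_j$ differ by at most one, which determines $\nu_j$ up to permutation. If a root with central coefficient $n$ exists, symmetry gives
\[ \mathcal{A}_n=\prod_je_{m_j}(s_j)^{\lfloor n/m_j\rfloor}e_{b_j}(s_j). \]
Such a root exists exactly for $n\le\ell$ in case (1), and for all $n$ in case (2).

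In case (2) with $\ell\mid n$, the relevant roots are one imaginary root $\alpha$ and the real roots $\alpha+\beta$, with $\beta$ supported on a leg. The Kac polynomial of $\alpha$ is $q+\sum_j(m_j-1)$. In $m$ variables, $\sum_{r\ne r'}s_r/s_{r'}=e_1e_{m-1}/e_m-m$. Hence
\[ \mathcal{A}_n=\prod_je_{m_j}(s_j)^{n/m_j}\cdot\Bigl(q-3+\sum_{j=1}^3\frac{e_1(s_j)e_{m_j-1}(s_j)}{e_{m_j}(s_j)}\Bigr). \]
The origin is the only point of $H_\lambda$ over $0\in B_n$, so the corollary follows from Theorem \ref{main}.
\end{proof}

\end{document}
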